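\documentclass[11pt,fleqn,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst,geometry}
\usepackage{natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title{A Short Proof of Cyclical Behavior in Coordination Games with Changing Payoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Loginov (2021) studies a two-strategy coordination game in which a strategy loses value as it is used. He shows that play converges to a closed orbit under the best response dynamics and under the logit dynamics with small noise, that the logit steady state is a sink when noise is large, and that the replicator dynamics spirals outward without bound. This paper gives a short, self-contained proof of all of these results. One linear change of variable makes the best response return map a contraction and confines the logit solutions to parallelograms. For the replicator dynamics, the invariance principle removes the need for estimates of transit times. The contraction also shows that the best response cycle is unique, which Loginov left as a conjecture.
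\end{abstract}

\section{Introduction}

\noindent When the payoffs of a coordination game are fixed, a population of myopic agents typically settles on one strategy. The outcome is different when use wears a strategy down. The agents then gather on one strategy, exhaust its advantage, and move to the other. \citet{Loginov} models this process by a planar system whose variables are the population state and the state at which the agents are indifferent. His main result describes the long-run behavior of the system under the best response, logit, and replicator dynamics, and consists of three propositions. We prove all three by shorter arguments, keeping their numbering.

The main simplification comes from replacing the state of indifference by a linear combination of the two variables. The velocity of the new variable depends only on what the revising agents currently choose. Under the best response dynamics it is therefore constant between switches. As a result, two consecutive switching points satisfy two elementary equations, and one differentiation shows that the return map is a contraction. Under the logit dynamics the same variable falls when it is large and rises when it is small, and this bounds every solution. Under the replicator dynamics we first show that an energy function grows without bound, and then deduce the rotation from that growth.

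The only earlier proof known to us is the original one. For the best response dynamics it analyzes the initial conditions case by case in three lemmas and then compares nested arcs. For the logit dynamics it assembles a trapping region from pieces of trajectories located by means of isoclines. For the replicator dynamics it estimates the time spent in each of four parts of an annulus. None of these constructions is needed here. We retain the thresholds $\alpha$ and $\beta$, the linearizations at the steady states, and the energy function, and we verify their properties directly. Our argument also gives the uniqueness of the best response cycle, which the original proof leaves open.

The tools themselves are classical. The change of variable puts the best response and logit systems in the form of \citet{Lienard}. Following a piecewise linear system from one switch to the next is the method of point transformations of \citet{AVK}, and return maps for best response dynamics appear in \citet{GH}. The closest precedent for our contraction argument is \citet{Rabi}, who applies Banach's theorem to the switching map of a planar relay system.\footnote{His main theorem assumes an asymptotically stable linear part and a symmetric relay. Here the linear part has a zero eigenvalue and the relay is in general asymmetric. We share his plan of proof but do not use his results.} Cycles in other games with environmental feedback are studied by \citet{Weitz}, \citet{Gong}, and \citet{Paarporn}.

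Section \ref{model} recalls the model and introduces the new variable. Section \ref{secBR} treats the best response dynamics, and Section \ref{secLR} the logit and replicator dynamics. Section \ref{concl} lists the questions that remain.

\section{The Model} \label{model}

\subsection{Payoffs and Their Evolution}

A continuum of agents plays a symmetric game with strategies Left and Right and payoff matrix $\left(\begin{smallmatrix} a & b\\ c & d\end{smallmatrix}\right)$, where $s=a-b-c+d>0$. If a share $x$ of the agents plays Left, the payoff advantage of Left is $s(x-y)$, where $y=(d-b)/s$ is the state of indifference. The payoffs change according to
\[
\dot a=\dot b=r\big(\hat x-(1-k)x\big), \qquad \dot c=\dot d=r\big(\hat x-k(1-x)\big),
\]
with constants $r>0$, $k\in(0,1)$, and $\hat x$. Hence $s$ is constant and, with $\rho=r/s$,
\begin{equation} \label{ydot}
\dot y=\rho(x-k).
\end{equation}
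The state space is the strip $S=[0,1]\times\mathbb{R}$. Renaming the strategies replaces $(x,y,k)$ by $(1-x,1-y,1-k)$ and preserves the form of each system below. This is the symmetry to which our proofs refer.

\subsection{Joint Dynamics}

Under the best response and logit dynamics, agents revise at rate 1 and choose Left with some probability $p$, so that
\begin{equation} \label{xdot}
\dot x=p-x.
\end{equation}
We work with the variables $u=x-y$ and $z=y+\rho x$. The first determines $p$. By \eqref{ydot} and \eqref{xdot}, the second satisfies
\begin{equation} \label{zdot}
\dot z=\rho(p-k).
\end{equation}

Solutions are considered for $t\ge0$, and $(x_0,y_0)$ denotes the initial condition. A solution \emph{converges} to a closed orbit if that orbit is its $\omega$-limit set. A steady state is \emph{repelling} if it has a neighborhood that every nonconstant solution eventually leaves for good.

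\section{Best Response Dynamics} \label{secBR}

Split $S$ into the diagonal $D=\{u=0\}$ and the sets $S^-=\{u<0\}$ and $S^+=\{u>0\}$. The best response dynamics is given by \eqref{ydot} and \eqref{xdot} with
\begin{equation} \label{BR}
p=0 \text{ in } S^-, \qquad p\in[0,1] \text{ on } D, \qquad p=1 \text{ in } S^+.
\end{equation}
A solution is an absolutely continuous path in $S$ that satisfies these conditions at almost every time. Several solutions may start from one state, and our statements cover all of them.

Let $\alpha=\frac{\rho k}{1+\rho}$ and $\beta=\frac{1+\rho k}{1+\rho}$, so that $0<\alpha<k<\beta<1$. The symmetry exchanges $S^-$ with $S^+$ and $\alpha$ with $1-\beta$. Since $\dot u=p+\rho k-(1+\rho)x$, we have
\begin{equation} \label{udot}
(1+\rho)(\alpha-x)\le\dot u\le(1+\rho)(\beta-x),
\end{equation}
with equality on the left in $S^-$ and on the right in $S^+$. These bounds force the solutions to alternate between the two sides of the diagonal.

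\begin{lemma} \label{cross}
(i) Every nonconstant solution is off the diagonal at some time.\\
(ii) A solution in $S^-$ reaches $D$ in finite time, at a state with $x<\alpha$, and passes at once into $S^+$.\\
(iii) A solution in $S^+$ reaches $D$ in finite time, at a state with $x>\beta$, and passes at once into $S^-$.
\end{lemma}

\begin{proof}
(i) If $x=y$ at all times, then \eqref{ydot} gives $x-k=(x_0-k)e^{\rho t}$. As $x$ is bounded, $x_0=k$ and the solution is constant.

(ii) In $S^-$ we have $\dot x=-x$, so $\dot u=(1+\rho)(\alpha-x)$ is nondecreasing, and it would tend to $(1+\rho)\alpha>0$ if the solution stayed there. Thus $u$ rises to zero in finite time. Being convex, it arrives with positive slope, which means that $x<\alpha$. By \eqref{udot}, $u$ keeps increasing while $x<\alpha$, whatever the value of $p$. Part (iii) follows by symmetry.
\end{proof}

For $\xi\in(\alpha,1]$, the path from $(\xi,\xi)$ with $p=0$ enters $S^-$ by \eqref{udot}. By Lemma \ref{cross} it returns to $D$ at a state with $x=\phi_-(\xi)<\alpha$. Likewise, for $\xi\in[0,\beta)$ the path with $p=1$ goes through $S^+$ and returns at $x=\phi_+(\xi)>\beta$. We call these arcs \emph{passages}. The return map $\Phi=\phi_+\circ\phi_-$ sends $[\beta,1]$ into itself.

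\begin{lemma} \label{contr}
The map $\Phi$ is a contraction of $[\beta,1]$.
\end{lemma}

\begin{proof}
Let $T>0$ be the duration of the passage through $S^-$ from $(\xi,\xi)$. During the passage $x$ decays exponentially, while by \eqref{zdot} $z$ falls at the constant rate $\rho k=(1+\rho)\alpha$. At both endpoints $z=(1+\rho)x$. Therefore
\[
\phi_-(\xi)=\xi e^{-T} \qquad\text{and}\qquad \phi_-(\xi)=\xi-\alpha T.
\]
Together these give $\xi=\alpha g(T)$, where $g(T)=T/(1-e^{-T})$ satisfies
\[
g'(T)=\frac{e^T-1-T}{e^T+e^{-T}-2}=\frac12+\frac{\sinh T-T}{2(\cosh T-1)}>\frac12.
\]
So $T$ is a smooth function of $\xi$, and $\phi_-'(\xi)=1-1/g'(T)$ lies in $(-1,1)$. By symmetry $\phi_+$ is also smooth with $|\phi_+'|<1$. Hence the continuous function $|\Phi'|$ has a maximum less than 1 on $[\beta,1]$.
\end{proof}

\begin{prop} \label{P1}
Under the best response dynamics \eqref{ydot}, \eqref{xdot}, \eqref{BR},\\
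(i) $(k,k)$ is the unique steady state;\\
(ii) this state is repelling, and all nonconstant solutions converge to one and the same closed orbit around it.
\end{prop}

\begin{proof}
(i) A state is at rest exactly when $x=k$ and $p=k$. Since $0<k<1$, \eqref{BR} allows this exactly at $(k,k)$.

(ii) By Banach's fixed point theorem, $\Phi$ has a unique fixed point $\xi^*$, and all its sequences of iterates tend to $\xi^*$. The two passages that follow $(\xi^*,\xi^*)$ form a closed orbit $\Gamma$. They lie on opposite sides of $D$, and their endpoints satisfy $\phi_-(\xi^*)<k<\xi^*$, so $\Gamma$ surrounds $(k,k)$.

By Lemma \ref{cross}, any nonconstant solution reaches a state $(\xi,\xi)$ with $\xi>\beta$ and then makes alternating passages through $S^-$ and $S^+$. Each lasts at least $\beta-\alpha$, because $|\dot x|\le1$, so the passages fill all the remaining time. Successive pairs of passages start at $x=\Phi^n(\xi)\to\xi^*$. A passage solves a linear differential equation for a time that depends continuously on its starting point. The pairs therefore tend uniformly to $\Gamma$, and the solution converges to $\Gamma$. In particular, it eventually stays outside any neighborhood of $(k,k)$ whose closure is disjoint from $\Gamma$.
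\end{proof}

The intuition is that a more lopsided start is followed by a longer passage, in which most of the extra imbalance decays. The population thus gradually forgets its initial condition. Ties play almost no role, since a solution that has once left the diagonal only crosses it afterwards.\footnote{The repulsion can also be seen locally. Put $\delta=\frac12\min\{k-\alpha,\beta-k\}$ and $N=|x-k|+2|u|/\delta$, and suppose that $|x-k|\le\delta$. Off the diagonal, \eqref{udot} gives $\dot N\ge1$. At almost every time spent on the diagonal, $\dot u=0$ and so $\dot N=\rho N$. Thus the distance $N$ from the steady state strictly increases whenever it is small and positive.}

\section{Logit and Replicator Dynamics} \label{secLR}

The two remaining systems are smooth. We use three textbook facts about smooth planar vector fields; see \citet[Chapters 8--10]{HSD}.
\begin{enumerate}
\item[(A)] A steady state whose Jacobian has positive determinant is a sink if the trace is negative and a source if the trace is positive. A source is repelling.
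\item[(B)] If a solution stays in a compact subset of the domain, its $\omega$-limit set is nonempty and invariant.
\item[(C)] (Poincar\'e--Bendixson.) If, in addition, this limit set contains no steady state, it is a closed orbit. For a field defined on the whole plane, every closed orbit surrounds a steady state.
\end{enumerate}

\subsection{Logit Dynamics}

The logit dynamics with noise level $\eta>0$ is given by \eqref{ydot} and \eqref{xdot} with
\begin{equation} \label{logit}
p=\sigma(u)=\frac{1}{1+e^{-su/\eta}}.
\end{equation}
The function $\sigma$ is strictly increasing, satisfies $\sigma'=\frac{s}{\eta}\sigma(1-\sigma)$, and takes the value $k$ at $u^*=\frac{\eta}{s}\log\frac{k}{1-k}$.

\begin{prop} \label{P2}
Let $\eta^*=sk(1-k)$. Under the logit dynamics \eqref{ydot}, \eqref{xdot}, \eqref{logit},\\
(i) $(k,k-u^*)$ is the unique steady state;\\
(ii) this state is a source, hence repelling, if $\eta<\eta^*$, and a sink if $\eta>\eta^*$;\\
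(iii) if $\eta<\eta^*$, every nonconstant solution converges to a closed orbit around it.
\end{prop}

\begin{proof}
(i) The field is defined on the whole plane, and it vanishes exactly when $x=k$ and $\sigma(u)=k$.

(ii) Put $\kappa=\sigma'(u^*)=\eta^*/\eta$. The Jacobian at the steady state is $\left(\begin{smallmatrix}\kappa-1 & -\kappa\\ \rho & 0\end{smallmatrix}\right)$, with determinant $\rho\kappa>0$ and trace $\kappa-1$. Now apply (A).

(iii) Choose $M>1+\rho+|u^*|$ so large that the parallelogram $\{0\le x\le1,\ |z|\le M\}$ contains the initial condition. The field points inward on the sides $x=0$ and $x=1$, because $0<p<1$. By \eqref{zdot}, $\dot z$ has the sign of $u-u^*$. Since $u=(1+\rho)x-z$, we have $u<u^*$ on the side $z=M$ and $u>u^*$ on the side $z=-M$, so the field points inward there too. The solution therefore stays in the parallelogram. Its limit set does not contain the repelling steady state, and (C) completes the proof.
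\end{proof}

The bound has a simple meaning. When $|z|$ is large, one strategy is far better than the other at every population state. The revising agents then overuse that strategy and wear its advantage down.

\subsection{Replicator Dynamics}

The replicator dynamics combines \eqref{ydot} with
\begin{equation} \label{rep}
\dot x=sx(1-x)(x-y).
\end{equation}
The lines $x=0$ and $x=1$ are invariant, and $y$ moves along them at a constant nonzero speed. Solutions on these lines are thus unbounded rays, and the assertion about spirals concerns the open strip between them.\footnote{The same restriction is implicit in the original proof, whose energy function is defined only on the open strip.} Since $|\dot y|\le\rho$ in $S$, all solutions exist for all $t\ge0$.

\begin{prop} \label{P3}
Under the replicator dynamics \eqref{ydot}, \eqref{rep},\\
(i) $(k,k)$ is the unique steady state, and it is a source, hence repelling;\\
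(ii) every nonconstant solution with $0<x_0<1$ is an unbounded spiral around it. More precisely, the solution crosses the line $x=k$ infinitely often, alternately above and below $(k,k)$, and the values of $|y-k|$ at the crossings increase to infinity.
\end{prop}

\begin{proof}
(i) The condition $\dot y=0$ gives $x=k$, and then $\dot x=0$ gives $y=k$. The Jacobian there has trace $sk(1-k)>0$ and determinant $\rho sk(1-k)>0$, so (A) applies.

(ii) On $(0,1)\times\mathbb{R}$ define the energy function\footnote{The function is taken from \citet{Loginov}, who credits it to Matthew Johnston. The argument of the next paragraph is the invariance principle of \citet{LaSalle}.}
\[
L(x,y)=\frac{(y-k)^2}{2\rho}+\frac1s\int_k^x\frac{v-k}{v(1-v)}\,dv.
\]
It vanishes at $(k,k)$ and is positive elsewhere. Its sublevel sets are compact, because the integral tends to infinity as $x$ approaches 0 or 1. Along solutions,
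\[
\dot L=(y-k)(x-k)+(x-k)(x-y)=(x-k)^2.
\]

Suppose that $L$ has a finite limit $\ell$ along the given solution, so that $\ell\ge L(x_0,y_0)>0$. By (B), the solution has a nonempty invariant limit set, and $L=\ell$ on this set. Any solution within the set has $\dot L\equiv0$, hence $x\equiv k$, hence $y\equiv k$ by \eqref{rep}. This contradicts $L(k,k)=0$. Therefore $L\to\infty$.

Suppose next that $x\ge k$ from some time on. Then $\dot y=\rho(x-k)\ge\rho\dot L$ from that time on, so $y\to\infty$. But then $\frac{d}{dt}\log\frac{x}{1-x}=s(x-y)\to-\infty$, which forces $x\to0$, a contradiction. By symmetry, $x\le k$ cannot hold from some time on either.

The solution therefore meets the line $x=k$ at arbitrarily late times. At each meeting $y\ne k$ and $\dot x=sk(1-k)(k-y)$, so it crosses transversally, leftward above $(k,k)$ and rightward below. Since the directions alternate, so do the two sides. Finally, $(y-k)^2=2\rho L$ at the crossings, and these values increase to infinity.
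\end{proof}

Between consecutive crossings $y$ passes through $k$. At these moments the growth of $L$ drives $x$ alternately toward 0 and toward 1. The population state thus takes every value in $(0,1)$ infinitely often.

\section{Conclusion} \label{concl}

We have proved the three propositions of \citet{Loginov} for all parameter values that they cover. The identity $\dot z=\rho(p-k)$ does most of the work for the best response and logit dynamics, and the identity $\dot L=(x-k)^2$ does it for the replicator dynamics. In the best response case the proof also shows that the cycle is unique and that the switching points approach it at a geometric rate.

Two further conjectures of that paper are not addressed here. The first is that the logit cycle is unique, and the second is that it tends to the best response cycle as the noise vanishes. Proposition \ref{P1} supplies the single limiting orbit that the second conjecture presupposes.

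\end{document}
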